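\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\ball}{\mathcal B}
\newcommand{\cir}{\mathcal C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Frontier double points depend on the covariance]
{Intersection exponents and the double points on the Brownian frontier
depend on the covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}{\small {\bf Abstract:}
We consider two independent planar Brownian paths with different covariance matrices and
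find the Hausdorff dimension of the set of their common points on the joint frontier in
terms of a disconnection exponent. This dimension is positive, varies continuously with the
covariances, and takes every value in $(\frac13,\frac{\sqrt{97}+1}{24}]$. The intersection
exponent for packets of $j$ and $k$ paths is not universal either. It tends to
$\frac12(j+k+\min(j,k))$ as the relative anisotropy grows, and the formula of Lawler, Schramm
and Werner holds for all packets only if the covariances are proportional.}
\end{quote}

\noindent{\it MSC:} Primary 60J65; Secondary 60G17, 60G50.\\
{\it Keywords:} Brownian motion, frontier, double points, intersection exponent,
disconnection exponent, universality, Hausdorff dimension.

\section{Introduction and statement of the results}

Mandelbrot predicted that the outer boundary, or \emph{frontier}, of a planar Brownian path
has dimension $4/3$. Lawler~\cite{La96} reduced this to the value of a disconnection
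exponent. Lawler, Schramm and Werner~\cite{LSW01,LSW02a} then computed the intersection and
disconnection exponents, confirming predictions of Duplantier and Kwon~\cite{DK88}. The
frontier has no triple points~\cite{BW96}, and Kiefer and M\"orters~\cite{KM} proved that its
double points have dimension $(\sqrt{97}+1)/24$. Later work has ruled out pioneer triple
points~\cite{GLLQ}, and has deformed the frontier by adding or removing Brownian
loops~\cite{Qi21,GLQ,Ca26}.

All these results concern conformally invariant objects. For a single path this is no
restriction, because a linear change of coordinates makes any nondegenerate covariance
isotropic. But a double point is the meeting of \emph{two} strands, and an intersection
exponent compares \emph{two} packets of paths. If their covariances are not proportional,
no change of coordinates makes both isotropic. Each path on its own still has all the
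familiar dimensions. We ask whether the numbers describing their interaction survive as
well, and show that they do not.

For $K\ge1$ a \emph{$K$-motion} is a process $(W^1/K,W^2)$, where $(W^1,W^2)$ is a standard
planar Brownian motion. A linear map and linear time changes turn two Brownian motions with
nondegenerate covariances $\Sigma_1,\Sigma_2$ into a standard motion and a $K$-motion. Here
$K^2$ is the ratio of the eigenvalues of $\Sigma_1^{-1}\Sigma_2$.

We state the first result for half-plane excursions, for which both paths always contribute
to the frontier. Let $B,B'$ be linear Brownian motions and $R,R'$ three-dimensional Bessel
processes, all independent and started at zero. Then
$$X=(B,R),\qquad Y=(B'/K,R')$$
are a standard motion and a $K$-motion running from $0$ to $\infty$ in the upper
half-plane~$\HH$. We use the same letters for their ranges. Let $U$ be the component of
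$\R^2\setminus(X\cup Y)$ that contains the lower half-plane. We call $\partial U$ the joint
frontier.

\begin{theorem}\label{double}
There is a continuous function $d\colon[1,\infty)\to(0,\infty)$ such that, for each $K$,
almost surely
$$\dim\big(X\cap Y\cap\partial U\big)=d(K).$$
It satisfies
$$d(1)=\frac{\sqrt{97}+1}{24},\qquad d(K)\le\frac13+\frac{C}{\log K}\quad\text{for }K\ge2 .$$
In particular, $d$ takes every value in $\big(\frac13,\frac{\sqrt{97}+1}{24}\big]$.
\end{theorem}

For intersection exponents we can say more. Let $\cir_r$ be the circle of radius $e^r$ about
the origin. Start a packet of $j$ standard motions and a packet of $k$ $K$-motions on
$\cir_0$, all independent, and stop them on $\cir_n$. Let $A_n$ be the event that the two
packets are disjoint, and $a_n$ the supremum of $\prob(A_n)$ over the starting points. By
submultiplicativity the exponent
$$\xi_K(j,k)=-\lim_{n\to\infty}\frac1n\log a_n$$
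exists. For $K=1$ it is given by the formula of \cite{LSW01,LSW02a},
\begin{equation}\label{lsw}
\xi_1(j,k)=\frac{(\sqrt{24j+1}+\sqrt{24k+1}-2)^2-4}{48}.
\end{equation}

\begin{theorem}\label{inter}\
\begin{itemize}
\item[(a)] For all $j,k\ge1$ and $K\ge2$,
$$\Big|\,\xi_K(j,k)-\frac{j+k+\min(j,k)}2\,\Big|\le\frac{C(j,k)}{\log K}.$$
The limit differs from $\xi_1(j,k)$ unless $\{j,k\}=\{1,2\}$.
\item[(b)] For every $K>1$ we have $\xi_K(j,j)<\xi_1(j,j)$ for all large $j$. Hence
\eqref{lsw} describes all packets if and only if the covariances are proportional.
\item[(c)] The function $K\mapsto\xi_K(1,1)$ is continuous and takes every value in
$[\frac54,\frac32)$.
\end{itemize}
\end{theorem}

Two simple random walks started at neighbouring sites of $\Z^2$ avoid each other for $n$
steps with probability of order $n^{-5/8}$, see \cite{BL90,LP00,LSW01}. This can fail for two
different symmetric nearest-neighbour walks.

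\begin{corollary}\label{walk}
Let $S$ be a simple random walk on $\Z^2$. Let $S'$ be an independent walk, started at a
neighbouring site, which takes each horizontal unit step with probability $p/2$ and each
vertical one with probability $(1-p)/2$. Given $\eps>0$, if $p>0$ is small enough, then
$$\prob\big(S[0,n]\cap S'[0,n]=\emptyset\big)\le n^{-3/4+\eps}\qquad\text{for all large }n.$$
\end{corollary}

The number $3/4$ is the upper bound that Burdzy, Lawler and Polaski~\cite{BLP89} found for
the exponent of two simple random walks. We know of no earlier treatment of packets with
non-proportional covariances.

\begin{remark}
Our description is not complete. We have no closed formula for $d(K)$ or $\xi_K(1,1)$ when
$1<K<\infty$, and we do not identify the limit of $d(K)$. We do not prove that either
function is monotone, nor that it differs from its isotropic value when $K$ is close to one.
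\end{remark}

The next section explains the argument and states the result on disconnection exponents
behind Theorem~\ref{double}. All proofs are in the last section.

\section{Proof of Theorem~\ref{double}: Framework and ideas}

A collection of paths \emph{leaves a channel} between two concentric circles if some curve
in the closed annulus joins the circles and avoids the paths. Start two standard motions and
two $K$-motions on $\cir_0$, all independent, and stop them on $\cir_n$. Let $V_n$ be the
event that they leave a channel between $\cir_0$ and $\cir_n$, and $v_n$ the supremum of
$\prob(V_n)$ over the starting points. The strong Markov property and scaling give
$v_{n+m}\le v_nv_m$. Hence $\eta=\eta_K=-\lim\frac1n\log v_n$ exists, and for every $\eps>0$,
\begin{equation}\label{sub}
e^{-\eta n}\le v_n\le C_\eps\, e^{-(\eta-\eps)n}.
\end{equation}
The same holds for $a_n$ and $\xi_K(j,k)$.

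The hitting distribution of $\cir_1$ from any point of $\cir_0$ is comparable to the uniform
one, with constants depending on $K$. Writing $\prob^{\rm unif}$ for uniform starting points,
we therefore have
\begin{equation}\label{unif}
\prob^{\rm unif}(V_n)\le v_n\le C\,\prob^{\rm unif}(V_{n-1}),
\end{equation}
and likewise for $A_n$. So for $K=1$ our exponents are the usual ones. By \cite{LSW02a},
$\ell$ standard motions have disconnection exponent $((\sqrt{24\ell+1}-1)^2-4)/48$. For
$\ell=4$ this gives $\eta_1=(47-\sqrt{97})/24$. For $\ell=2$ the exponent is $2/3$, and we
need the sharper bound \cite[Corollary~1.2]{LSW02b}: two standard motions started on $\cir_0$
satisfy
\begin{equation}\label{two}
\prob\big(\text{they leave a channel between $\cir_0$ and $\cir_n$}\big)\le Ce^{-2n/3}.
\end{equation}

Theorem~\ref{double} follows from the next result, with $d(K)=2-\eta_K$.

\begin{theorem}\label{exp}
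The function $K\mapsto\eta_K$ is continuous, $\eta_K<2$ for all $K$, and
$$\eta_K\ge\frac53-\frac{C}{\log K}\qquad\text{for }K\ge2.$$
Moreover, for each $K$, almost surely $\dim(X\cap Y\cap\partial U)=2-\eta_K$.
\end{theorem}

To see where $5/3$ comes from, choose coordinates in which one packet moves mostly
horizontally and the other mostly vertically. Suppose that at some scale the first packet
passes both above and below the origin, and the second passes both to its left and to its
right. These four passages form a circuit. So, if a channel exists, one packet must avoid
one of its two passages. This costs an exponent $\frac12$ for each of its two paths. The
other packet must still leave a channel, which costs $\frac23$. The two costs concern
different packets and therefore add up.

If the packets have to be disjoint, one of them can make no passage at all, at a cost of $1$
per path. The other can make passages on one side only, at a cost of $\frac12$ per path.
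This explains Theorem~\ref{inter}\,(a).

For the dimension we use first and second moments in the plane, as in~\cite{KM}, with four
strands issuing from a typical common point. The estimates up to constants used there come
from~\cite{LSW02b} and rest on conformal invariance. We replace them by a single event at a
fixed scale, which can be repeated from one annulus to the next and has almost the right
exponent. Its construction adapts the pasting of nice configurations in~\cite{LSW02b}, in
the relaxed form of~\cite{KM}. Repeating this event bounds $\eta_K$ from above, while
submultiplicativity bounds it from below. Both bounds involve only one scale, which is the
reason for the continuity in~$K$.

\section{Proof of Theorem~\ref{double}: Details}

We identify $\R^2$ with the complex plane and write $\ball(z,r)$ for an open disc. A
\emph{motion} is a standard motion or a $K$-motion. Constants in Section~\ref{s1} do not
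depend on $K$, whereas later constants may.

\subsection{Strong anisotropy}\label{s1}
Let $W$ be a standard motion, started on the unit circle and stopped on the circle of radius
$M\ge4$. An \emph{upper passage} is a subpath joining the lines $x=-1$ and $x=1$ inside
$\{y\ge1\}$. A \emph{lower passage} does the same inside $\{y\le-1\}$. We call $W$
\emph{confined} if it stays in $\{|y|\le1\}$.

\begin{lemma}\label{pass}
Uniformly in the starting point,
\begin{gather*}
\prob(\text{no upper passage})\le CM^{-1/2},\qquad
\prob(\text{no passage of either kind})\le CM^{-1},\\
\prob(W\text{ is confined})\le Ce^{-cM}.
\end{gather*}
\end{lemma}

\begin{proof}
The last bound is standard. For the first let $H$ be the upper half of the vertical axis and
$\alpha=\frac12$. For the second let $H$ be the whole axis and $\alpha=1$. A motion started
within distance $5$ of $H$ travels a distance $r$ before hitting $H$ with probability at
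most $Cr^{-\alpha}$.

Split the path alternately into \emph{free stretches}, which end on hitting $H$, and
\emph{trials}, which end at distance $5$ from where they begin. Given the past, each trial
contains a passage of the required kind with probability at least $c>0$. Suppose there is no
such passage, and exactly $l$ trials are completed before $W$ is stopped. Then all $l$ of
them fail. Moreover, either $l+1\ge M/20$, or one of the first $l+1$ free stretches travels a
distance of at least $M/(2l+2)$. By the strong Markov property the probability is at most
$$(1-c)^{M/20-1}+C\sum_{l\ge0}(1-c)^l\,(l+1)\Big(\frac{l+1}M\Big)^\alpha\le CM^{-\alpha}.
\qedhere$$
\end{proof}

Put $M=\sqrt K$ and apply the map $(x,y)\mapsto(x,y/M)$. Up to time change, the first packet
now consists of copies of $(W^1,W^2/M)$ and the second of copies of $(W^1/M,W^2)$. They are
standard in their \emph{own coordinates} $(x,My)$ and $(y,Mx)$, respectively. Let $|z|_1$ and
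$|z|_2$ be the corresponding Euclidean norms, so that $M^{-1}\le|z|_2/|z|_1\le M$. All paths
run from $\{|z|_1=1\}$ to $\{|z|_1=e^n\}$.

\begin{lemma}\label{lowerexp}
For $K\ge2$,
$$\xi_K(j,k)\ge\min\Big(j+\frac k2,\;k+\frac j2\Big)-\frac{C(j,k)}{\log K},\qquad
\eta_K\ge\frac53-\frac C{\log K}.$$
\end{lemma}

\begin{proof}
We may assume $M\ge4$. Let $i\ge2$ with $M^{i+2}\le e^n$. The $i$th \emph{piece} of a path
runs from the first time its own norm equals $M^i$ to the first time it equals $M^{i+1}$.
Written in its own coordinates and divided by $M^i$, it is a path as in Lemma~\ref{pass}.

Let $Q=[-M^i,M^i]^2$. A passage of an $i$th piece of the first packet contains a left--right
crossing of $Q$. This crossing lies in $\{y\ge M^{i-1}\}$ or in $\{y\le-M^{i-1}\}$, according
to the kind of passage. Likewise, a passage of the second packet contains a top--bottom
crossing of $Q$ in $\{x\ge M^{i-1}\}$ or in $\{x\le-M^{i-1}\}$. We draw three conclusions.
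\begin{itemize}
\item[(i)] If both packets have a passage, they intersect.
\item[(ii)] If both packets have passages of both kinds, their union separates
$(-M^{i-1},M^{i-1})^2$ from the complement of $Q$, so that $V_n$ fails.
\item[(iii)] If one packet has passages of both kinds and $A_n$ holds, all $i$th pieces of
the other packet are confined.
\end{itemize}
To check (iii), suppose the first packet has both kinds. A path of the second packet starts
between the two crossings and satisfies $|x|\le M^i$ until the end of its $i$th piece. It
therefore cannot reach $|y|=M^i$ by that time. The other case is symmetric.

On $A_n$, by (i) and (iii), there are two possibilities for each $i$. Either the pieces of
one packet are all confined, or one packet has no passage and the other lacks one of the two
kinds. Given the paths up to the start of their $i$th pieces, Lemma~\ref{pass} and
independence bound the probability of this by
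$$C\big(e^{-cM}+M^{-j-k/2}+M^{-k-j/2}\big).$$
On $V_n$, by (ii), one packet lacks one kind of passage, and the two pieces of the other
packet leave a channel in their own coordinates. By Lemma~\ref{pass} and \eqref{two} this has
conditional probability at most $CM^{-1}M^{-2/3}$.

There are at least $n/\log M-4$ admissible values of $i$. We multiply the bounds and let
$n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inter}\,(a) and (b)]
A standard motion started at a fixed point of a wedge of angle $\theta$ reaches radius $r$
inside the wedge with probability at least $cr^{-\pi/\theta}$. For $t>0$, keep the second
packet in $\{y>t|x|\}$ and the first in $\{y<t|x|\}$. In the own coordinates of the packets
these wedges have angles $\pi-2\arctan(t/M)$ and $\pi+2\arctan(Mt)$. Hence
\begin{equation}\label{wedge}
\xi_K(j,k)\le\frac{j\pi}{\pi+2\arctan(Mt)}+\frac{k\pi}{\pi-2\arctan(t/M)}.
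\end{equation}
Exchanging $x$ and $y$ gives the same bound with $j$ and $k$ exchanged. Taking $t=1$ and using
Lemma~\ref{lowerexp} proves the estimate in (a).

Next let $j\le k$, $a=\sqrt{24j+1}$ and $b=\sqrt{24k+1}$. Then \eqref{lsw} reads
$$\xi_1(j,k)=\frac{j+k}2+\frac{(a-2)(b-2)-3}{24}.$$
This equals the limit if and only if $2(a-2)(b-2)=a^2+5$. As $b\ge a$, this forces
$a^2-8a+3\le0$, that is, $j\le2$. For $j=1$ we get $k=2$. For $j=2$ we get $b=37/5$, which
corresponds to no integer~$k$.

For (b) take $j=k$ in \eqref{wedge}. The right side is
$j\,\big(2-\frac2\pi(M-M^{-1})\,t+O(t^2)\big)$ as $t\downarrow0$. So there is $c(K)>0$ with
$\xi_K(j,j)\le(2-c(K))j$ for all $j$, whereas $\xi_1(j,j)/j\to2$.
\end{proof}

From now on we return to the original coordinates.

\subsection{Stability under perturbation}
The following lemma is in the spirit of the invariance principle of Burdzy and
Lawler~\cite{BL90}.

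\begin{lemma}\label{stable}
Let $m\ge3$. Suppose a sequence of families of random continuous paths converges in law,
locally uniformly, to independent motions started at fixed points of $\cir_0$, of the types
appearing in $A_m$ or in $V_m$. Then, along the sequence,
$$\limsup\prob(A_m)\le a_{m-1},\qquad\limsup\prob(V_m)\le v_{m-2},$$
respectively, where the right sides refer to the limiting motions.
\end{lemma}

\begin{proof}
We may assume almost sure convergence. For dyadic $h>0$, cut the limiting paths into
\emph{arcs} over the time intervals $[lh,(l+1)h]$. The \emph{extension} of an arc is the path
over $[lh,(l+2)h]$. We claim that, almost surely, whenever two arcs intersect, their
extensions still intersect after any sufficiently small uniform perturbation.

This is clear for consecutive arcs of one path. Otherwise let the second arc belong to
another path, or to a later interval of the same path, and consider the first time it hits
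the first arc. By the strong Markov property, scaling and Blumenthal's law, the path then
immediately surrounds the hitting point at arbitrarily small scales. It does so by crossing
the four rectangles of a square annulus with room to spare, which is stable under
perturbation. The first arc has points inside and outside these small annuli, and the claim
follows.

Choose $h$ so small that all arcs starting before the hitting time of $\cir_{m-1}$ have
extensions of diameter less than $1/5$. If the limiting packets meet before they reach
$\cir_{m-1}$, the claim shows that the approximating ones eventually meet before they
reach~$\cir_m$. This proves the first bound.

Now suppose that the limiting paths, stopped on $\cir_{m-1}$, leave no channel between
$\cir_1$ and $\cir_{m-1}$. This has probability at least $1-v_{m-2}$. Among the arcs just
considered, those meeting this annulus together separate $0$ from $\infty$. By Eilenberg's
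criterion the logarithm has no continuous branch on their union. It has a branch on each
arc, and two such branches differ by a constant where the arcs meet. So there is a cycle of
arcs, consecutive ones intersecting, that winds around the origin. By the claim, the
approximating paths eventually contain a nearby closed curve with the same winding number.
It lies between $\cir_0$ and $\cir_m$, so that $V_m$ fails.
\end{proof}

\subsection{Configurations that can be repeated}
Let $D=\ball(1,\frac1{100})$ and $I=\cir_0\cap\ball(1,\frac1{200})$.

\begin{definition}
Let $L\ge1$. Two standard motions and two $K$-motions, started in $\bar I$ and stopped on
$\cir_L$, form a \emph{good} configuration if
\begin{itemize}
\item[(1)] they stay in $\{|z|>1\}\cup D$ and end in $e^LI$;
\item[(2)] some curve joins $-1$ to $-e^L$ in $\{1\le|z|\le e^L\}$ and avoids the four paths
and the discs $\bar D$ and $e^L\bar D$.
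\end{itemize}
We write $q_L$ for the infimum of the probability of this event over the starting points.
\end{definition}

Suppose that the paths form rescaled good configurations in $n$ successive annuli. The paths
of one configuration enter the preceding annulus only in a disc that the preceding curve
avoids, and they never reach earlier annuli. They meet the following annulus only at their
endpoints, which the following curve avoids. So the curves in (2) join up to a single channel
from $-1$ to $-e^{nL}$. Consequently $v_{nL}\ge q_L^n$, and
\begin{equation}\label{etaq}
\eta\le-\frac1L\log q_L .
\end{equation}

Let $u_n$ be the probability of $n$ successive good configurations when all four paths start
at~$1$, and put $u_0=1$. This event does not depend on what the paths do before they leave
$D$. Its probability is therefore harmonic in $D$ in each starting point, for the generator
of the corresponding motion. By the Harnack principle it is comparable to $u_n$ on $\bar I^4$.
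It follows that
\begin{equation}\label{un}
u_n\ge q_L^n,\qquad u_n\ge c\,u_{n-i}\,u_i\quad\text{for }0\le i\le n.
\end{equation}

\begin{lemma}\label{main}
For every $\eps>0$ there is $L$ with $q_L>e^{-(\eta+\eps)L}$.
\end{lemma}

The proof needs control of the endpoints. Consider paths stopped on the unit circle. We call
the endpoint $z$ of one of them \emph{$\delta$-clean} if no other path meets $\ball(z,\delta)$,
and the path itself stays in $\ball(z,\sqrt\delta)$ after its first visit to $\ball(z,\delta)$.
On other circles about the origin we use the rescaled definition.

\begin{lemma}\label{clean}
Take at most four independent motions, started on $\cir_{-1}$ or $\cir_1$ and stopped on
$\cir_0$. With probability at least $1-C\sqrt\delta$ all their endpoints are $\delta$-clean.
\end{lemma}

\begin{proof}
Condition on the endpoint $z$ of one path. If another path meets $\ball(z,\delta)$, it has a
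chance bounded from below of ending in $\ball(z,2\delta)$. Its endpoint has a bounded density,
so the meeting has probability at most $C\delta$. If the second requirement fails, the path
travels a distance of order $\sqrt\delta$ between first coming within $\delta$ of the circle
and hitting it. This has probability at most $C\sqrt\delta$.
\end{proof}

We also use the standard last exit decomposition. Let $G_O$ be the Green function of a motion
in a domain $O$. Let $\mu^O_{a,x}$ be the associated measure on paths from $a$ to $x$ in $O$,
which has mass $G_O(a,x)$, see \cite[Chapter~5]{La05}. Its time reversal is $\mu^O_{x,a}$,
and its restriction to paths in a subdomain $O'$ is $\mu^{O'}_{a,x}$. Run the motion from $a$
until it leaves $O$, and condition on the position $x$ of its last visit to a circle in $O$.
Then the parts before and after this visit are independent, and the first has law
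$\mu^O_{a,x}/G_O(a,x)$.

\begin{proof}[Proof of Lemma~\ref{main}]
Let $m$ be large, $\delta=e^{-\eps m}$ and $L=m+2$. By scaling we may start the four motions
at arbitrary points of $e^{-1}\bar I$ and stop them on $\cir_{m+1}$. First we look at them
only until they hit $\cir_m$. The \emph{upcrossing} of a path is its part after the last
visit to $\cir_0$ in this period. Let $x_i\in\cir_0$ and $y_i\in\cir_m$ be its endpoints. Write
$G$ for the Green function of $\ball(0,e^m)$. Note that $G(z,a)$ is of order $m$ for
$a\in\cir_{-1}$ and $z\in\cir_0\cup\cir_1$.

\emph{Step 1: Clean ends.}
Let $V$ be the event that the paths, between hitting $\cir_0$ and hitting $\cir_m$, leave a
channel between these circles. By \eqref{unif} and \eqref{sub},
$$\prob(V)\ge c\,v_{m+1}\ge c\,e^{-\eta m}.$$
Apply the strong Markov property on $\cir_{m-1}$ and then Lemma~\ref{clean}. This shows that
$V$ holds and some $y_i$ is not $\delta$-clean with probability at most $Cv_{m-1}\sqrt\delta$.

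For the other ends, cut each path at its last visit to $\cir_1$. On $V$ the four final parts
leave a channel between $\cir_2$ and $\cir_m$. After hitting $\cir_2$, each final part is a
motion conditioned on reaching $\cir_m$ before $\cir_1$, an event of probability at least $c/m$.
So they leave such a channel with probability at most $Cm^4v_{m-2}$.

Now condition on the final parts. Reverse each initial part and stop it on $\cir_0$, which it
hits at $x_i$. If the original path starts at $a$ and the reversed one at $x'\in\cir_1$, the
stopped reversed path has density at most $G(x_i,a)/G(x',a)\le C$ with respect to a motion
from $x'$. By Lemma~\ref{clean}, some $x_i$ fails to be $\delta$-clean for the reversed
upcrossings with conditional probability at most $C\sqrt\delta$.

Using \eqref{sub} with $\eps/4$, we conclude that $V$ holds and all eight ends are
$\delta$-clean with probability at least
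\begin{equation}\label{nice}
c\,e^{-\eta m}-Cm^4\sqrt\delta\,v_{m-2}\ge c'e^{-\eta m}
\end{equation}
once $m$ is large.

\emph{Step 2: Room around the ends.}
Let $N$ be the event that the union of the upcrossings and the eight closed discs
$\bar\ball(x_i,\delta/3)$, $\bar\ball(y_i,\delta e^m/3)$ does not separate $0$ from $\infty$.
We show that the event in \eqref{nice} implies $N$. Janiszewski's theorem~\cite{Po92} says
that if two compact sets have connected intersection and neither separates two given points,
then their union does not separate them either.

On $V$ the upcrossings alone do not separate $0$ from $\infty$. We add the discs one at a
time. For an end $z$, let $\gamma_z$ be the part of its upcrossing, run towards $z$, after the
first visit to $\ball(z,\delta|z|)$. The union of $\gamma_z$ and the disc at $z$ lies in
$\ball(z,\sqrt\delta|z|)$, so it does not separate $0$ from $\infty$. By cleanness it meets the
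set constructed so far exactly in $\gamma_z$, which is connected. Hence $N$ holds, and
$\prob(N)\ge c'e^{-\eta m}$.

\emph{Step 3: Pasting.}
The event $N$ depends only on the upcrossings. Condition on them and suppose it holds. Choose
a curve in $\{1\le|z|\le e^m\}$ that avoids the upcrossings and the eight discs and joins
some $w\in\cir_0$ to some $w'\in\cir_m$. Prolong it by logarithmic spirals from $-e^{-1}$ to $w$
and from $w'$ to $-e^{m+1}$, each turning by an angle of at most $\pi$. The spirals avoid
$e^{-1}\bar D$ and $e^{m+1}\bar D$, and they stay at distance at least $c\delta|z|$ from each
end~$z$.

Let $O_i$ be the set $\{e^{-1}<|z|<1\}\cup e^{-1}D\cup\ball(x_i,\delta/3)$ with the first
spiral removed. A Harnack chain of $O(\log(1/\delta))$ discs in $O_i$ joins the starting point
$a$ of the $i$th path to $x_i$. So the part of this path before its upcrossing stays in $O_i$
with conditional probability
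$$G_{O_i}(a,x_i)/G(a,x_i)\ge c\,\delta^C/m .$$
In the same way, with probability at least $c\delta^C$, the path continues from $y_i$ inside
$\{e^m<|z|<e^{m+1}\}\cup\ball(y_i,\delta e^m/3)$, avoids the second spiral and ends in
$e^{m+1}I$.

If all this happens, the configuration is good. Thus $q_L\ge c\,m^{-4}e^{-(\eta+C\eps)m}$ for
all large $m$, where $C$ depends only on $K$. As $\eps$ is arbitrary, the lemma follows.
\end{proof}

The same construction applies to one standard motion and one $K$-motion that avoid each
other. Call such a pair \emph{good} if the first path starts in $\bar I$ and satisfies (1),
the second does so after the map $z\mapsto-z$, and the union of the first path with $\bar D$
and $e^L\bar D$ is disjoint from the union of the second path with $-\bar D$ and $-e^L\bar D$.
Let $q'_L$ be the infimum of the probability of this event. Successive good pairs stay
disjoint, so $\xi_K(1,1)\le-\frac1L\log q'_L$.

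\begin{lemma}\label{pair}
For every $\eps>0$ there is $L$ with $q'_L>e^{-(\xi_K(1,1)+\eps)L}$.
\end{lemma}

\begin{proof}
Step~1 applies with disjointness in place of the existence of a channel, and with $a_n$ in
place of $v_n$. If the upcrossings are disjoint and their ends are clean, they remain
disjoint when each is enlarged by its own two discs. This replaces Step~2.

In Step~3, note that the midpoints of the two arcs of $\cir_0\setminus\{x_1,x_2\}$ are
antipodal. Join $\mathrm ie^{-1}$ to one of them by a spiral turning by at most $\pi$, and take
also the negative of this spiral. For the right choice of midpoint, the two spirals cut
$\{e^{-1}<|z|<1\}$ into a part adjacent to $e^{-1}$ and $x_1$ and a part adjacent to $-e^{-1}$
and $x_2$. Keep the initial portion of each path in its own part, enlarged by its starting
disc and by $\ball(x_i,c\delta)$. Treat the outer annulus in the same way. The cost is again
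at most a power of $m/\delta$.
\end{proof}

\subsection{Dependence on $K$}
We now prove the remaining statements about the exponents.

\begin{lemma}\label{cont}
The functions $K\mapsto\eta_K$ and $K\mapsto\xi_K(1,1)$ are continuous, and $\eta_K<2$.
\end{lemma}

\begin{proof}
Let $K'\to K$. Apply Lemma~\ref{stable} to almost optimal starting points, along a subsequence
on which they converge. This gives $\limsup v_m(K')\le v_{m-2}(K)$. By \eqref{sub},
$\liminf\eta_{K'}\ge-\frac1m\log v_{m-2}(K)$, and the right side tends to $\eta_K$ as
$m\to\infty$.

Conversely, take $L$ from Lemma~\ref{main}. The hitting time of $\cir_L$ is almost surely
continuous under uniform perturbation of the path, and conditions (1) and (2) are open. So the
probability of a good configuration is lower semicontinuous, jointly in $K$ and the starting
points. Since $\bar I^4$ is compact, $q_L(K')>e^{-(\eta_K+\eps)L}$ for $K'$ near $K$. By
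\eqref{etaq} we get $\limsup\eta_{K'}\le\eta_K+\eps$. The proof for $\xi_K(1,1)$ is the same,
using Lemma~\ref{pair}.

For the last claim let $L$ be a large integer and $s\in\{1,\dots,L-2\}$. Let $\gamma_s$ follow
the negative axis from $-1$ to $-e^L$, except that it spirals once around the origin between
$\cir_s$ and $\cir_{s+1}$. A linear map preserves rays, so the slit plane has exponent
$\frac12$ for both kinds of motion. Following the one turn costs only a constant factor. Hence
the four paths satisfy (1) and avoid $\gamma_s$ with probability at least $ce^{-2L}$, where $c$
does not depend on $s$ or $L$.

For $s\ne s'$ the union $\gamma_s\cup\gamma_{s'}$ separates $\cir_0$ from $\cir_L$, so these
events are disjoint. Therefore $q_L\ge c(L-2)e^{-2L}>e^{-2L}$ for large $L$, and \eqref{etaq}
gives $\eta<2$.
\end{proof}

Together with part (a), this proves Theorem~\ref{inter}\,(c).

\begin{proof}[Proof of Corollary~\ref{walk}]
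For $p\le\frac12$ the rescaled walks converge, up to linear time changes, to a standard motion
and a $K$-motion with $K^2=(1-p)/p$. Put $\xi=\xi_K(1,1)$. Given $\eps'>0$, fix $m$ with
$a_{m-1}<e^{-(\xi-\eps')m}$. Two linearly interpolated nearest-neighbour paths that intersect
share a vertex. So Lemma~\ref{stable} gives the following for all large $r$: from any sites
within distance one of the circle of radius $r$, the walks avoid each other until they leave
$\ball(0,e^mr)$ with probability at most $e^{-(\xi-\eps')m}$.

By iteration, they avoid each other up to radius $N$ with probability at most
$CN^{-\xi+\eps'}$. Both reach radius $N=n^{1/2-\eps'}$ before time $n$, except on an event whose
probability decays faster than any power of $n$. It remains to note that $\xi\to\frac32$ as
$p\downarrow0$.
\end{proof}

\subsection{The moment estimates}
Write $F=X\cap Y\cap\partial U$. We use the following standard consequences of the Markov
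property and time reversal for half-plane excursions, see \cite[Chapter~5]{La05}. They hold
for $X$, and hence also for $Y$ by a linear map.

Mark a time $s$ according to Lebesgue measure. Then $z=X_s$ has a positive continuous
intensity on $\HH$. Given $z$, the reversed past and the future are two independent
\emph{strands} from $z$. They are motions in $\HH$ conditioned to end at $0$ and at $\infty$,
that is, Doob transforms by positive harmonic functions. By the Harnack principle, a strand
stopped on leaving a disc whose double lies in $\HH$ has a density between two positive
constants with respect to an unconditioned motion.

Now mark two times $s<s'$, at positions $z$ and $w$. The path splits into a strand from $z$ to
$0$, a \emph{middle part} with measure $\mu^\HH_{z,w}$, and a strand from $w$ to $\infty$. The
joint measure is the product of these three, times a locally bounded function of $(z,w)$. We
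call the first and last parts the \emph{outer strands}.

\begin{lemma}\label{upper}
Almost surely, $\dim F\le2-\eta$.
\end{lemma}

\begin{proof}
As $F\cap\R=\{0\}$, it suffices to consider $F\cap S$ for a compact square $S\subset\HH$. Fix
$r_0$ smaller than a quarter of the distance from $S$ to $\R$. For $r=e^{-n}$ let $J_r$ be the
Lebesgue measure of the set of pairs $(s,t)$ with
$$\dist(X_s,S)<3r,\qquad|X_s-Y_t|<4r,\qquad\dist(X_s,U)<4r .$$
For such a pair, the four strands from $z=X_s$ and $Y_t$ leave a channel between the circles of
radii $4r$ and $r_0$ about $z$. Hence
$\E J_r\le Cr^2v_{\log(r_0/4r)}\le Cr^{2+\eta-\eps}$. By the Borel--Cantelli lemma,
$J_r\le r^{2+\eta-2\eps}$ for all large $n$.

Cover $S$ by discs of radius $r$ centred in $S$ whose doubles have bounded overlap. Both paths
are transient and locally H\"older of every order below $\frac12$. So, for large $n$, whenever
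one of the discs meets $F$, each path spends a time of at least $r^{2+\eps}$ in the doubled
disc. All the resulting pairs of times count towards $J_r$. The number of discs meeting $F$ is
thus at most $Cr^{-4-2\eps}J_r\le Cr^{-(2-\eta+4\eps)}$.
\end{proof}

\begin{lemma}\label{lower}
For every $0<\beta<2-\eta$, we have $\dim F\ge\beta$ with positive probability.
\end{lemma}

\begin{proof}
Choose $\eps>0$ with $\beta<2-\eta-3\eps$. Take $L$ from Lemma~\ref{main} and put
$\rho_i=e^{-iL}$. Constants may now depend on $L$. Let $S$ be the closed unit square centred at
$-10+10\mathrm i$. Call a pair of times $(s,t)$ \emph{$n$-good} if $z=X_s\in S$, if
$|Y_t-z|\le\rho_n/2$, and if the four strands from $X_s$ and $Y_t$ behave as follows.
\begin{itemize}
\item[(1)] They first hit $\partial\ball(z,\rho_n)$ in $z+\rho_nI$.
\item[(2)] For $i=n,\dots,1$, their parts between first hitting $\partial\ball(z,\rho_i)$ and
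first hitting $\partial\ball(z,\rho_{i-1})$ form a translated and rescaled good configuration.
\item[(3)] After hitting $\partial\ball(z,1)$ they avoid $\bar\ball(z,1)\setminus(z+D)$ and the
vertical segment from $z-1$ to the real line.
\end{itemize}
The strands make up all of $X\cup Y$. The channel from (2), followed by the segment from (3),
therefore shows that $z-\rho_n\in U$. Define a random measure on $S$ by
$$\nu_n=u_n^{-1}\rho_n^{-2}\iint\mathbf 1\{(s,t)\text{ is $n$-good}\}\,\delta_{X_s}\,ds\,dt .$$
Requirements (1) and (3) have conditional probabilities bounded from below, and (2) has
conditional probability at least $cu_n$. Hence $\E\nu_n(S)\ge c$.

We next bound the expected $\beta$-energy of $\nu_n$. Mark two times on each path, with $X$ at
$z,w\in S$ and $Y$ at $z'\in\bar\ball(z,\rho_n/2)$, $w'\in\bar\ball(w,\rho_n/2)$. There are four
possible orders of the times, and the following applies to each. Put $r=|z-w|$, and let $P$ be
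the mass of the event that both pairs of times are $n$-good.

\emph{Case $r\ge8\rho_n$.} Let $i\le n$ be the smallest integer with $\rho_i\le r/8$. Stop the
four strands from $z,z'$ when they leave $\ball(z,\rho_i)$, and the four from $w,w'$ when they
leave $\ball(w,\rho_i)$. Four of these eight pieces begin the outer strands. The other four are
the two ends of each middle part. Once its two ends are removed, a middle part joins points at
distance at least $r/2$, and so has mass at most $C\log(4/r)$. The joint measure of the eight
pieces is therefore at most $C\log^2(4/r)$ times the law of eight independent motions. Under
that law, requirements (1) and (2) inside the two discs hold with probability at most
$Cu_{n-i}^2$.

The eight pieces lie in $\ball(z,2r)$. If $2r<1$, the continuations of the four outer strands
must leave a channel between the circles of radii $2r$ and $1$ about $z$. By the strong Markov
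property and \eqref{sub}, this has conditional probability at most $Cr^{\eta-\eps}$. If
$2r\ge1$ this bound is trivial. Finally, \eqref{un} and the choice of $L$ give
$u_{n-i}\le Cu_n\,r^{-\eta-\eps}$. Altogether,
$$P\le C\,u_n^2\,\log^2(4/r)\;r^{-\eta-3\eps}.$$

\emph{Case $r<8\rho_n$.} The four outer strands start in $\ball(z,9\rho_n)$ and leave a channel
from there to $\partial\ball(z,1)$. Since $u_n\ge\rho_n^{\eta+\eps}$,
$$P\le C\,u_n^2\,\log\frac4r\,\log\frac4{|z'-w'|}\;\rho_n^{-\eta-3\eps}.$$

Integrating over $z'$ and $w'$, and then over $z$ and $w$, we obtain
$$\E\iint\frac{\nu_n(dz)\,\nu_n(dw)}{|z-w|^\beta}
\le C\int_0^2r^{1-\beta-\eta-3\eps}\log^2\frac4r\,dr
+C\rho_n^{2-\beta-\eta-3\eps}\log^2\frac4{\rho_n}.$$
This is bounded in $n$, and hence so is $\E[\nu_n(S)^2]$. We apply the Paley--Zygmund and Markov
inequalities, and then Fatou's lemma. With positive probability, infinitely many $\nu_n$ have
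mass between two fixed positive constants and $\beta$-energy below a fixed constant.

A weak limit $\nu$ of these measures is nonzero and has finite $\beta$-energy. The measure
$\nu_n$ is carried by points of $X$ within distance $\rho_n$ of both $Y$ and $U$. So $\nu$ is
carried by $X\cap Y\cap\bar U=F$. The energy method \cite[Chapter~4]{MP10} now gives
$\dim F\ge\beta$.
\end{proof}

\subsection{The zero-one law}
The pair $(X,Y)$ is a function of a standard Brownian motion $Z$ in $\R^8$. Replacing $Z_t$ by
$\lambda^{-1}Z_{\lambda^2t}$ replaces $F$ by $\lambda^{-1}F$, which has the same dimension. This
scaling flow is the time shift of the stationary Ornstein--Uhlenbeck process
$e^{-t/2}Z_{e^t}$, and is therefore ergodic. So $\dim F$ is almost surely constant, and by
Lemmas~\ref{upper} and~\ref{lower} the constant is $2-\eta_K$. Together with
Lemmas~\ref{lowerexp} and~\ref{cont}, this proves Theorem~\ref{exp}, and with it
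Theorem~\ref{double}.

\end{document}
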